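\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}

\def\qed{{\hfill{\vrule height5pt width3pt depth0pt}\medskip}}

\title{\textbf{All connecting orbits of a singular nonautonomous real Ginzburg-Landau type equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We classify the localized solutions of the equation $A''+A'/r-A/(4r^2)=A-A^3$, which governs spots in the Swift-Hohenberg equation. For every $n\geq1$ there is, up to sign, exactly one such solution with $n$ local extrema. It is transversal, and there are no other nonzero localized solutions. Existence, uniqueness and transversality are proved more generally for $(\frac{d}{dr}+\frac{\theta}{r})^2A=A-|A|^{p-1}A$, in the whole range of $p>1$ and $\theta>0$ in which regular localized solutions exist. The proof rests on an explicit cone condition for the variational equation and does not use a computer.
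\end{abstract}

\section{Introduction.}

In this paper we find all solutions of the real Ginzburg-Landau type equation
\begin{equation}
  A''+\frac{A'}{r}-\frac{A}{4r^2}=A-A^3,\qquad r>0, \label{eq:GL}
\end{equation}
with the boundary conditions
\begin{equation}
  \lim_{r\to0^+}A(r)=0,\qquad \lim_{r\to\infty}A(r)=0. \label{eq:GL-bc}
\end{equation}

Such solutions are the envelopes of localized radial patterns near a Turing instability. Scheel \cite{S} stated that there are infinitely many of them. McCalla and Sandstede \cite{MS} noticed a gap in his argument, and their construction of spots in the Swift-Hohenberg equation takes the existence of one transversal solution as a hypothesis. Van den Berg, Groothedde and Williams \cite{BGW} verified this hypothesis with the help of a computer. Wilczak and Zgliczy\'nski \cite{WZ}, also by a computer assisted proof, obtained transversal solutions with $n=1,\dots,6$ local extrema, and they left open whether the list is infinite. We prove the following.

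\begin{theorem}\label{thm:main}
For every $n\geq1$ problem (\ref{eq:GL},\ref{eq:GL-bc}) has exactly one solution $A_n$ which is positive near $r=0$ and has exactly $n-1$ zeros in $(0,\infty)$. Every nonzero solution is one of $\pm A_1,\pm A_2,\dots$. Moreover, for every $n$:
\begin{itemize}
\item $(A_n,rA_n')\to(0,0)$ as $r\to0^+$, and $(A_n,A_n')\to(0,0)$ as $r\to\infty$;
\item $A_n$ has exactly $n$ critical points in $(0,\infty)$, and all of them are nondegenerate local extrema;
\item $A_n$ is transversal. That is, let $W^u$ and $W^s$ be the sets of initial conditions $(r,A,A')\in(0,\infty)\times\mathbb{R}^2$ whose solutions satisfy $(A,rA')\to0$ as $r\to0^+$ and $(A,A')\to0$ as $r\to\infty$, respectively. Then $W^u$ and $W^s$ are immersed surfaces, and they meet transversally along the curve $(r,A_n(r),A_n'(r))$.
\end{itemize}
\end{theorem}

Equation (\ref{eq:GL}) is the case $p=3$, $\theta=1/2$ of
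\begin{equation}
 \left(\frac{d}{dr}+\frac{\theta}{r}\right)^2A=A-|A|^{p-1}A,\qquad p>1,\quad\theta>0. \label{eq:family}
\end{equation}
For $p=3$ this is the envelope equation for radial patterns in dimension $2\theta+1$, see Hill \cite{H}. We put
\[
 \sigma=(p-1)\theta,\qquad v=r^\theta A .
\]
Then (\ref{eq:family}) takes the form
\begin{equation}
  v''=v-r^{-\sigma}|v|^{p-1}v=(1-|A|^{p-1})\,v, \label{eq:v}
\end{equation}
and we impose the conditions
\begin{equation}
  v\in C^1[0,\infty),\qquad v(0)=0,\qquad \lim_{r\to\infty}A(r)=0. \label{eq:bc}
\end{equation}
For equation (\ref{eq:GL}) they are equivalent to (\ref{eq:GL-bc}). In the general case $W^u$ is defined by the conditions at $r=0$ in (\ref{eq:bc}), and $W^s$ by the condition at infinity.

\begin{theorem}\label{thm:family}
Let $p>1$ and $\theta>0$. If $\sigma\geq(p+3)/2$, then problem (\ref{eq:family},\ref{eq:bc}) has only the zero solution. If $\sigma<(p+3)/2$, then there are numbers $0<\alpha_1<\alpha_2<\cdots$ such that:
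\begin{itemize}
\item the solution of (\ref{eq:v}) with $v(0)=0$, $v'(0)=\alpha\neq0$ satisfies (\ref{eq:bc}) if and only if $\alpha=\pm\alpha_n$ for some $n$;
\item the solution with $\alpha=\alpha_n$ has exactly $n-1$ zeros in $(0,\infty)$, and the immersed surfaces $W^u$ and $W^s$ meet transversally along it;
\item if $\theta<1$, then the corresponding function $A$ has exactly $n$ critical points in $(0,\infty)$, and all of them are nondegenerate local extrema.
\end{itemize}
\end{theorem}

Let us compare this with earlier work. The function $u=v/r$ is a radial solution of
\begin{equation}
 \Delta u-u+|x|^{p-1-\sigma}|u|^{p-1}u=0\quad\mbox{in }\mathbb{R}^3. \label{eq:henon}
\end{equation}
Hill \cite{H} used this form to obtain, without a computer, a positive nondegenerate solution for $p=3$ and $0<\sigma<3$. Uniqueness of positive solutions of weighted equations of this kind is the subject of \cite{Y,SW}. Existence of solutions with a prescribed number of zeros is accessible to classical methods \cite{R,MTW}, and the nonexistence statement is a Pohozaev argument. What is new in Theorems~\ref{thm:main} and~\ref{thm:family} is the uniqueness and the transversality of all the sign changing solutions.

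For $\theta=1$ the weight in (\ref{eq:henon}) disappears. In this case Cohen, Li and Schlag \cite{CLS} proved the uniqueness of the first twenty excited states for $p=3$ with a computer, and Tang \cite{T} proved uniqueness for every number of zeros and every subcritical $p$, in all dimensions $\geq3$. So for $\theta=1$ we only give a different proof of a known result. Further uniqueness theorems concern other nonlinearities \cite{CGY,CW} and equations $u''+g(r)u'+f(u)=0$ on symmetric manifolds \cite{B}. In all of them $f$ is independent of $r$, which is not the case in (\ref{eq:GL}) or in (\ref{eq:henon}) for $\theta\neq1$.

We use shooting in the parameter $\alpha=v'(0)$. There are two things to prove.
\begin{description}
\item[1.] Every zero of $v$ moves to the left when $\alpha$ increases.
\item[2.] Along a connecting orbit the derivative $\partial v/\partial\alpha$ grows exponentially.
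\end{description}
Both follow from a single estimate. We write the variational equation as $m'=aK$, $K'=-bm$ with $a,b\geq0$, and we construct an explicit function $\bar\beta$ for which the cone $\{0\leq m\leq\bar\beta K\}$ is forward invariant. The estimate passes through the zeros of $v$, so no induction on their number is needed.

The study of $\partial v/\partial\alpha$ through Wronskians goes back to Coffman \cite{C} and Kwong \cite{K}. Our function $K$ is a relative of the combinations of Wronskians used by Tang \cite{T}. Lemma~\ref{lem:energy} uses the generalized Pohozaev function of \cite{Y,SW}. The existence part follows the plan of McLeod, Troy and Weissler \cite{MTW}, and an energy comparison like the one in Lemmas~\ref{lem:escape} and~\ref{lem:jump} appears in \cite{B}.

Section~\ref{sec:tools} contains the parametrization of $W^u$ and $W^s$ and the energy bounds. The cone condition is proved in Section~\ref{sec:cone}. In Sections~\ref{sec:infty} and~\ref{sec:zero} we study the solutions for large $r$ and for large $\alpha$. The two theorems are proved in Section~\ref{sec:proof}.

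\section{Invariant manifolds and energy bounds}\label{sec:tools}

Except in Section~\ref{sec:nonexistence} we assume that $0<\sigma<(p+3)/2$. In particular $\sigma<p+1$.

\subsection{Notation}
We write $\gamma=\theta/r$. For a solution $v$ of (\ref{eq:v}) we put
\[
 G=\frac{r^{-\sigma}|v|^{p+1}}{p+1},\qquad H=\frac{v'^2-v^2}{2}+G,\qquad D=v'^2-vv''=2H+(p-1)G .
\]
Differentiation gives
\begin{gather}
 H'=-\frac{\sigma G}{r},\qquad D'=(p^2-1)\,G\left(\frac{v'}{v}-\gamma\right), \label{eq:HD}\\
 (vv')'=D-2(p+1)G+2v^2=2H-(p+3)G+2v^2. \label{eq:vv}
\end{gather}
The quotient $G/v$ is extended by $0$ at the zeros of $v$. A nonzero solution has only simple zeros. Hence $H$ is strictly decreasing, and $H>0$ at every zero. The variational equation is
\begin{equation}
  w''=(1-p|A|^{p-1})\,w. \label{eq:var}
\end{equation}
By $C$ we denote positive constants which may change from line to line.

We will use the following standard fact.
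\begin{quote}
(P) If $q$ is continuous and $q(r)\to1$ as $r\to\infty$, then a nonzero solution of $f''=qf$ has no large zeros, and $f'/f$ tends to $1$ or to $-1$.
\end{quote}
Indeed, $f$ has at most one zero on a half-line where $q>0$. So $\omega=f'/f$ solves $\omega'=q-\omega^2$ for all large $r$. For any $\epsilon>0$ and large $r$ it crosses the region $|\omega|\leq1-\epsilon$ upwards and the region $\omega\geq1+\epsilon$ downwards in finite time, and it cannot enter $\omega\leq-1-\epsilon$ without blowing up.

We call a solution \emph{decaying} if $A(r)\to0$ as $r\to\infty$. By (P), a nonzero decaying solution has no large zeros and satisfies $v'/v\to-1$.

\subsection{The unstable and the stable set}

\begin{lemma}\label{lem:Wu}
For every $\alpha\in\mathbb{R}$ equation (\ref{eq:v}) has exactly one solution $v(\cdot,\alpha)\in C^1[0,\infty)$ with $v(0)=0$, $v'(0)=\alpha$. For every $R>0$ the map $\alpha\mapsto v(\cdot,\alpha)\in C^1[0,R]$ is of class $C^1$, and $w=\partial_\alpha v$ solves (\ref{eq:var}) with $w(0)=0$, $w'(0)=1$. The initial value problem for
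\begin{equation}
 v''=\epsilon v-r^{-\sigma}|v|^{p-1}v,\qquad 0\leq\epsilon\leq1, \label{eq:eps}
\end{equation}
is also uniquely solvable, and its solution depends continuously on $\epsilon$ in $C^1[0,R]$.
\end{lemma}
\textbf{Proof:}
In terms of $u=v/r$ the initial value problem for (\ref{eq:eps}) reads
\[
 u(r)=\alpha+\int_0^r\left(1-\frac sr\right)\left(\epsilon su-s^{p-\sigma}|u|^{p-1}u\right)ds .
\]
Since $p-\sigma>-1$, the right-hand side is a $C^1$ contraction of a ball in $C[0,r_0]$ for small $r_0$, locally uniformly in $(\alpha,\epsilon)$. The derivative $v'$ is given by the same formula without the factor $1-s/r$. For $r>0$ the equation is regular. The function $\mathcal E=(v'^2+v^2)/2+G$ satisfies $|\mathcal E'|\leq(2+\sigma/r)\mathcal E$, so every solution extends to $(0,\infty)$.
\qed

\begin{lemma}\label{lem:Ws}
The decaying solutions of (\ref{eq:v}) form a $C^1$ family $v^s(\cdot,\xi)$, $\xi\in\mathbb{R}$, with $e^rv^s\to\xi$ and $e^r\partial_\xi v^s\to1$ as $r\to\infty$.
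\end{lemma}
\textbf{Proof:}
For a decaying solution $|v|^p=O(e^{-p'r})$ for some $p'>1$. Hence, for a unique $\xi$,
\[
 v(r)=\xi e^{-r}-\int_r^\infty\sinh(s-r)\,s^{-\sigma}|v|^{p-1}v\,ds ,
\]
and the integral is $o(e^{-r})$. On any fixed ball for the norm $\sup_{r\geq R}e^r|v(r)|$ the integral defines a $C^1$ map, whose norm and Lipschitz constant are $O(e^{-(p-1)R})$. The assertion follows from the uniform contraction principle.
\qed

We pass from $(r,A,A')$ to the coordinates $(r,v,v')$. Then $W^u$ and $W^s$ are the images of the injective $C^1$ immersions
\[
 (r,\alpha)\mapsto(r,v(r,\alpha),v'(r,\alpha)),\qquad (r,\xi)\mapsto(r,v^s(r,\xi),(v^s)'(r,\xi)).
\]
Along a common orbit both tangent planes contain the vector field. They meet the plane $r=\mathrm{const}$ in the lines spanned by $(w,w')$ and by $(\partial_\xi v^s,(\partial_\xi v^s)')$. Therefore
\begin{equation}
 \mbox{the intersection is transversal if $w=\partial_\alpha v$ is unbounded.} \label{eq:transv}
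\end{equation}

\subsection{Energy bounds}
From now on $v=v(\cdot,\alpha)$ with $\alpha>0$, unless stated otherwise. Observe that $G\to0$, $H\to\alpha^2/2$ and $D\to\alpha^2$ as $r\to0$.

\begin{definition}
An interval $I$ is \emph{admissible} for $v$ if either $I=(0,z]$ and $v(z)=0$, or $I=(0,\infty)$ and $v$ is decaying.
\end{definition}

\begin{lemma}\label{lem:energy}
On an admissible interval $H>0$, $D>0$ and
\begin{equation}
 H>\frac{\sigma}{p+3}\,\frac{vv'}{r}. \label{eq:poh}
\end{equation}
\end{lemma}
\textbf{Proof:}
The function $H$ is strictly decreasing, and its limit at the right end of $I$ is nonnegative. So $D\geq2H>0$. Put $\kappa=2\sigma/(p+3)\in(0,1)$ and
\[
 J=r^\kappa\left(H-\frac\kappa2\,\frac{vv'}{r}-\frac{\kappa(1-\kappa)}{4}\,\frac{v^2}{r^2}\right).
\]
From (\ref{eq:HD}) and (\ref{eq:vv}) we get
\[
 J'=\kappa r^{\kappa-3}\left(\frac{(1-\kappa)(2-\kappa)}{4}-r^2\right)v^2 .
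\]
Thus $J$ starts from $J(0^+)=0$, strictly increases, and then strictly decreases. At the right end of $I$ we have $J(z)=z^\kappa H(z)>0$ or $J(\infty)=0$. Hence $J>0$ on $I$, which gives (\ref{eq:poh}).
\qed

\section{The estimate for the derivative with respect to the shooting parameter}\label{sec:cone}

In this section $I$ is an admissible interval and $w=\partial_\alpha v$.

\subsection{Coordinates for the variational equation}
Put
\[
 M=v'w-vw',\qquad m=\frac MD,\qquad K=v'w'-v''w+\gamma M .
\]

\begin{lemma}\label{lem:system}
On $I$ we have
\begin{equation}
 m'=aK,\quad K'=-bm,\qquad\mbox{where}\quad a=\frac{(p^2-1)G}{D^2},\quad b=\frac{\theta D}{r^2}. \label{eq:system}
\end{equation}
Moreover $m=o(r)$ and $K\to\alpha$ as $r\to0$.
\end{lemma}
\textbf{Proof:}
Let $N=v'w'-v''w$. Equations (\ref{eq:v}) and (\ref{eq:var}) give
\begin{equation}
 M'=(p-1)r^{-\sigma}|v|^{p-1}vw,\qquad N'=-\sigma r^{-\sigma-1}|v|^{p-1}vw=-\gamma M'. \label{eq:M}
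\end{equation}
Hence $K'=\gamma'M=-bm$. Next, $Dw=v'M+vN=(v'-\gamma v)M+vK$. We substitute this into the formula for $M'$ and use (\ref{eq:HD}) to obtain
\[
 M'=\frac{D'}{D}M+\frac{(p^2-1)G}{D}K,
\]
which is $m'=aK$. Finally, $M(0)=0$ and (\ref{eq:M}) give $M=O(r^{p+2-\sigma})=o(r)$, while $N\to\alpha$.
\qed

As long as $K>0$, the slope $\beta=m/K$ satisfies
\begin{equation}
 \beta'=a+b\beta^2. \label{eq:riccati}
\end{equation}
We will show that $\beta$ does not blow up.

\subsection{Construction of the barrier}
We define the constants
\[
 c=\frac{2(p+1)}{p-1},\qquad
 \rho=\begin{cases}
  1/(1+2\theta), & \sigma\leq1,\\
  1/((p+1)\theta), & 1<\sigma\leq2,\\
  1/c, & \sigma>2,
 \end{cases}
 \qquad L=c\rho .
\]
In the three cases we have $L\geq2$, $L=2/\sigma$ and $L=1$, respectively. Thus always $L\geq1$ and $0<\rho<1$. We also note that $c>2\theta$.

We cover $I$ by two relatively closed sets,
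\begin{align*}
 I_1&=\{G\leq H\}, & I_2&=\{G\geq H\} &&\mbox{if }\sigma\leq2,\\
 I_1&=\{\theta D\leq cH\}, & I_2&=\{\theta D\geq cH\} &&\mbox{if }\sigma>2 .
\end{align*}
For $\sigma>2$ we have $D<(p+1)H$ on $I_1$. So in both cases $G\leq H$ on $I_1$. This means that $|v|\leq|v'|$ on $I_1$, and in particular $v'\neq0$ there. We set
\[
 \chi=vv'-\frac{v^3}{v'}\ \mbox{ on }I_1,\qquad
 \chi=\begin{cases}0,&\sigma\leq2,\\ vv',&\sigma>2,\end{cases}\ \mbox{ on }I_2,
\]
and
\[
 \bar m=Lr-\frac\chi D,\qquad \bar K=cH-\gamma\chi,\qquad \bar\beta=\frac{\bar m}{\bar K}.
\]

\begin{lemma}\label{lem:barrier}
The function $\bar\beta$ is well defined and continuous on $I$, and its lower right Dini derivative satisfies
\begin{equation}
 \bar\beta'\geq a+b\bar\beta^2 \label{eq:super}
\end{equation}
everywhere in the interior of $I$. At the points of $I_2$ where $vv'\leq0$ we have $\bar\beta\leq\rho r/H$.
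\end{lemma}
\textbf{Proof:}
Each formula for $\chi$ gives $\chi\leq\max\{0,vv'\}$ on its own set. By (\ref{eq:poh}) we get $\gamma\chi\leq\frac{p+3}{p-1}H=(c-1)H$, so $\bar K\geq H>0$. Further,
\[
 \bar\beta-\frac{\rho r}{H}=\frac{\chi\,(L\theta D-cH)}{cHD\bar K}.
\]
On $I_1\cap I_2$ the right-hand side vanishes for both formulas: if $\sigma\leq2$ then $\chi=0$ there, and if $\sigma>2$ then $L\theta D=cH$ there. Hence $\bar\beta$ is well defined and continuous. The same identity gives the last assertion.

Each formula for $\bar\beta$ defines a $C^1$ function in a neighborhood of its set $I_i$, and the two functions agree on $I_1\cap I_2$. It is therefore enough to check (\ref{eq:super}) for each of them on its own set.

For any of the three expressions for $\chi$ put
\[
 S=L-\frac{\chi'+2(p+1)G}{D},\qquad \Gamma=\frac{\chi v'}{v}-v'^2+v^2 ,
\]
where $\chi/v$ is extended by continuity. By (\ref{eq:HD}),
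\[
 \bar m'=L-\frac{\chi'}{D}+a\chi\left(\frac{v'}v-\gamma\right),\qquad
 \bar K'=-2(p+1)\gamma G+\frac{\gamma\chi}{r}-\gamma\chi'.
\]
Since $cH=\frac{2}{p-1}D+v'^2-v^2$ and $b=\gamma D/r$, this gives
\[
 \bar m'-a\bar K=S+a\Gamma,\qquad \bar K'+b\bar m=\gamma DS .
\]
We multiply the first identity by $\bar K$, multiply the second one by $\bar m$ and subtract. As $\bar K-\gamma D\bar m=cH-L\theta D$, the result is
\begin{equation}
 \bar K^2\left(\bar\beta'-a-b\bar\beta^2\right)=S\,(cH-L\theta D)+a\bar K\,\Gamma. \label{eq:master}
\end{equation}

\emph{The set $I_1$.} Here $\Gamma=0$. From (\ref{eq:vv}) and $(v^3/v')'=2v^2+Dv^2/v'^2$ we obtain
\[
 S=L-1+\frac{v^2}{v'^2}\geq0 .
\]
For $\sigma>2$ the inequality $L\theta D\leq cH$ is the definition of $I_1$. For $\sigma\leq2$ it follows from $G\leq H$, because
\[
 \theta D\leq(2\theta+\sigma)H\leq(2\theta+\max\{1,\sigma\})H=H/\rho .
\]
So (\ref{eq:master}) is nonnegative.

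\emph{The set $I_2$ for $\sigma>2$.} Here $L=1$, $\Gamma=v^2$, and $S=-2v^2/D$ by (\ref{eq:vv}). Since $cH\leq\theta D$, both terms in (\ref{eq:master}) are nonnegative.

\emph{The set $I_2$ for $\sigma\leq2$.} Here $\bar\beta=\rho r/H$. Put $Y=(p-1)G/H$ and $d=D/H=2+Y$. Then $d\geq p+1$, and therefore
\begin{align*}
 H\left(\bar\beta'-a-b\bar\beta^2\right)&=\rho(1+\theta Y)-\frac{(p+1)Y}{d^2}-\theta\rho^2d\\
 &\geq\rho(1+\theta Y)-\frac Yd-\theta\rho^2d=\frac{(Y-\rho d)(\theta\rho d-1)}{d}.
\end{align*}
If $\sigma\leq1$, the last numerator equals $2\rho^2(\theta Y-1)^2$. If $1<\sigma\leq2$, both of its factors are nonnegative, because
\[
 \theta\rho d=\frac{d}{p+1}\geq1,\qquad \frac Yd=1-\frac2d\geq\frac{p-1}{p+1}\geq\frac{p-1}{\sigma(p+1)}=\rho .
\]
\qed

\subsection{Cone condition}

\begin{lemma}\label{lem:cone}
On every admissible interval $K>0$ and $0<m\leq\bar\beta K$. In particular $M>0$.
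\end{lemma}
\textbf{Proof:}
Let $(0,r_1)$ be the largest open subinterval of $I$ starting at $0$ on which $K>0$. Fix $r_0\in(0,r_1)$. By (\ref{eq:riccati}) and (\ref{eq:super}) the continuous function
\[
 \Phi(r)=(\bar\beta(r)-\beta(r))\exp\int_r^{r_0}b\,(\bar\beta+\beta)\,ds
\]
has a nonnegative lower right Dini derivative. Hence it is nondecreasing on $(0,r_1)$.

Small values of $r$ belong to $I_1$, and $\chi/r\to\alpha^2$ as $r\to0$. Thus
\[
 \frac{\bar\beta}{r}\to\frac{2(L-1)}{(c-2\theta)\alpha^2},\qquad \frac\beta r\to0 .
\]
If $L>1$, then $\Phi>0$ near $0$. If $L=1$, then $\bar\beta-\beta=o(r)$ and $b(\bar\beta+\beta)=o(1/r)$, so $\Phi(0^+)=0$. In both cases $\beta\leq\bar\beta$ on $(0,r_1)$.

Consequently $K'/K=-b\beta\geq-b\bar\beta$ on $(0,r_1)$. Since $b\bar\beta$ is continuous on $I$, the function $K$ has no first zero in $I$. So $K>0$ and $\beta\leq\bar\beta$ on all of $I$. Finally, $m(0^+)=0$, and $m'=aK$ is positive except at the zeros of $v$.
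\qed

\subsection{The formulas for equation (\ref{eq:GL})}
For $p=3$ and $\theta=1/2$ we have $c=4$, $L=2$, $\rho=1/2$, and the verification of (\ref{eq:super}) takes two lines. Where $|v|\leq|v'|$,
\[
 \bar\beta=\frac{2r-\chi/D}{4H-\chi/(2r)},\qquad
 \bar\beta'-a-b\bar\beta^2=\frac{v'^4-v^4}{\bar K^2v'^2}\geq0 .
\]
Where $|v|\geq|v'|$, we have $X=G/H\geq1$ and
\[
 \bar\beta=\frac r{2H},\qquad
 \bar\beta'-a-b\bar\beta^2=\frac{(1+X)^3-8X}{4H(1+X)^2}\geq0 .
\]

\section{Estimates for $r\to\infty$}\label{sec:infty}

\subsection{Growth of the variation}

\begin{lemma}\label{lem:growth}
Assume that $v=v(\cdot,\alpha)$ is decaying. Then $w'/w\to1$ as $r\to\infty$, and $vw<0$ for large $r$.
\end{lemma}
\textbf{Proof:}
Since $v'/v\to-1$, we have $G'/G\to-(p+1)$. From $H=\int_r^\infty\sigma G\,ds/s$ we get
\[
 H/G\to0,\qquad H=e^{-(p+1+o(1))r}.
\]
So all large $r$ lie in $I_2$, and $vv'<0$ there. Lemmas~\ref{lem:barrier} and~\ref{lem:cone} give, for large $r$,
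\[
 \frac{K'}{K}=-b\beta\geq-\rho\,\frac{\theta D}{rH}=\rho\left(\ln(r^{-2\theta}H)\right)'.
\]
Hence
\begin{equation}
 K\geq e^{-\rho(p+1+o(1))r}. \label{eq:Klower}
\end{equation}

By (P), $w'/w$ tends to $1$ or to $-1$. Suppose that the limit is $-1$. Then $M$ and $K$ tend to $0$. By (\ref{eq:M}) we have $|M'|\leq e^{-(p+1+o(1))r}$. The same bound then holds for $M$ and for $K=\int_r^\infty\theta M\,ds/s^2$. This contradicts (\ref{eq:Klower}), because $\rho<1$.

Thus $w'/w\to1$. The sign of $vw$ follows from $0<M=vw\,(v'/v-w'/w)$.
\qed

\subsection{Solutions with no further zeros}

\begin{lemma}\label{lem:escape}
There is $\delta=\delta(p,\theta)>0$ with the following property. If $r_0\geq1$ and a nonzero solution of (\ref{eq:v}) satisfies
\[
 0\leq v(r_0)\leq v'(r_0)<\delta r_0^{-1/2},
\]
then it has no zero in $(r_0,\infty)$.
\end{lemma}
\textbf{Proof:}
Put $\eta=v'(r_0)>0$ and $\mu=(3/4)^{1/(p-1)}$, and take $\delta\leq\mu/2$. Suppose that $z$ is the first zero in $(r_0,\infty)$. At a maximum of $v$ in $(r_0,z)$ we have $A\geq1$, whereas $A(r_0)<\mu$. Let $t\in(r_0,z)$ be the first point with $A(t)=\mu$, and put $h=v(t)=\mu t^\theta$. Then $h\geq\mu\geq2\eta$.

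On $[r_0,t]$ we have $v/4\leq v''\leq v$. Hence $v$ is increasing there, $v'^2\leq\eta^2+v^2\leq4h^2$, and
\begin{equation}
 h\geq2\eta\sinh\frac{t-r_0}{2}. \label{eq:sinh}
\end{equation}
The subinterval of $[r_0,t]$ on which $h/2\leq v\leq h$ has length at least $1/4$. On it
\[
 G\geq\frac{t^{-\sigma}(h/2)^{p+1}}{p+1}=\frac{3h^2}{2^{p+3}(p+1)} .
\]
Since $2G\leq v^2$ at $r_0$ and $H(t)>H(z)>0$, we obtain
\[
 \frac{\eta^2}{2}\geq H(r_0)>\int_{r_0}^t\frac{\sigma G}{r}\,dr\geq\frac{h^2}{Ct}.
\]
Thus $h\leq C\eta\sqrt t$. Now (\ref{eq:sinh}) gives $\sinh\frac{t-r_0}{2}\leq C\sqrt t$, so $t\leq Cr_0$. Therefore $\mu\leq h\leq C\eta\sqrt{r_0}<C\delta$, where $C$ depends only on $p$ and $\theta$. This is impossible for small $\delta$.
\qed

\subsection{Change of the number of zeros}
Let $Z(\alpha)\in\{0,1,\dots,\infty\}$ be the number of zeros of $v(\cdot,\alpha)$ in $(0,\infty)$.

\begin{lemma}\label{lem:jump}
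Let $\alpha_*>0$ and $Z(\alpha_*)<\infty$.
\begin{itemize}
\item[1.] If $v(\cdot,\alpha_*)$ is not decaying, then $Z$ is constant near $\alpha_*$.
\item[2.] If $v(\cdot,\alpha_*)$ is decaying, then $Z(\alpha)=Z(\alpha_*)+1$ for all $\alpha>\alpha_*$ close to $\alpha_*$.
\end{itemize}
\end{lemma}
\textbf{Proof:}
1. Let $v=v(\cdot,\alpha_*)$ and suppose that $H\geq0$ on $(0,\infty)$. Then $D\geq0$ and $D\geq(p-1)G\geq\frac{p-1}{2}(v^2-v'^2)$. Beyond the last zero the function $\omega=v'/v$ satisfies
\[
 \omega'=-\frac{D}{v^2}\leq\min\left\{0,-\frac{p-1}{2}(1-\omega^2)\right\}.
\]
So $\omega$ has a limit in $[-\infty,-1]\cup[1,\infty)$. The inequality $H\leq\alpha_*^2/2$ gives $2G\leq\alpha_*^2+v^2$, so $v$ grows at most polynomially. Hence the limit is at most $-1$ and $v$ is decaying, contrary to the assumption.

Thus $H(R)<0$ for some $R$, and the same is true for nearby $\alpha$. These solutions have no zeros in $[R,\infty)$. The number of their zeros in $(0,R)$ is locally constant, because the zeros, including $r=0$, are simple.

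2. Let $v_*=v(\cdot,\alpha_*)$. After a change of sign of all the functions involved we may assume that $v_*>0$ for large $r$. By Lemma~\ref{lem:growth} there is $R\geq1$ such that $w(R)<0$, $w'(R)<0$ and
\[
 v_*>0,\qquad p\,r^{-\sigma}v_*^{p-1}\leq3/4\qquad\mbox{on }[R,\infty).
\]
For $\alpha>\alpha_*$ close to $\alpha_*$ the solution $v=v(\cdot,\alpha)$ has $Z(\alpha_*)$ zeros in $(0,R]$, and $v(R)>0$. Moreover, the difference $y=v_*-v$ satisfies $y(R)>0$ and $y'(R)>0$.

As long as $0\leq v\leq v_*$ we have $y''\geq y/4$, so $y$ is increasing. Since $v_*\to0$, the solution $v$ has a first zero $z>R$, and $0\leq v\leq v_*$ on $[R,z]$. On this interval $v''\geq v/4$, whence
\[
 v_*(R)\geq v(R)\geq2|v'(z)|\sinh\frac{z-R}{2}.
\]
By continuous dependence, $z\to\infty$ as $\alpha\to\alpha_*^+$. So $|v'(z)|<\delta z^{-1/2}$ for $\alpha$ close to $\alpha_*$. By Lemma~\ref{lem:escape}, applied to $-v$ at $r_0=z$, the zero $z$ is the last one.
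\qed

\section{Estimates for $\alpha\to\infty$}\label{sec:zero}

\begin{lemma}\label{lem:large}
$Z(\alpha)\to\infty$ as $\alpha\to\infty$.
\end{lemma}
\textbf{Proof:}
Let $\lambda=\alpha^{(p-1)/(p+1-\sigma)}$. The function $\lambda\alpha^{-1}v(r/\lambda,\alpha)$ solves (\ref{eq:eps}) with $\epsilon=\lambda^{-2}$ and with initial data $(0,1)$. By Lemma~\ref{lem:Wu} it is enough to show that the solution $V$ of
\[
 V''=-r^{-\sigma}|V|^{p-1}V,\qquad V(0)=0,\quad V'(0)=1,
\]
has infinitely many zeros, all of which are necessarily simple. Put $G_0=r^{-\sigma}|V|^{p+1}/(p+1)$ and $P_0=r(V'^2/2+G_0)-VV'/2$. Then $P_0(0)=0$ and $P_0'=(\frac{p+3}{2}-\sigma)G_0$. So $P_0\geq P_0(1)>0$ on $[1,\infty)$.

Suppose that $V$ has a constant sign for large $r$, say $V>0$. Then $V$ is eventually concave and increasing, and for large $r$
\[
 \frac{2V(r)}{r}\geq V'(r)\geq V(r)^p\int_r^{2r}s^{-\sigma}ds .
\]
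Hence $V^{p-1}\leq Cr^{\sigma-2}$ and
\[
 P_0\leq\frac{CV^2}{r}\leq Cr^{\frac{2(\sigma-2)}{p-1}-1}.
\]
The exponent is negative since $\sigma<(p+3)/2$. This is a contradiction.
\qed

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:family}}\label{sec:proof}

\subsection{Shooting and transversality.}
Equation (\ref{eq:v}) is odd and $v(\cdot,0)=0$, so it is enough to consider $\alpha>0$. For $n\geq1$ let
\[
 U_n=\{\alpha>0\ |\ Z(\alpha)\geq n\}.
\]
This set is open, and it is nonempty by Lemma~\ref{lem:large}. The $n$-th positive zero $z_n(\alpha)$ is a $C^1$ function on $U_n$. The interval $(0,z_n]$ is admissible, so by Lemma~\ref{lem:cone}
\begin{equation}
 \frac{dz_n}{d\alpha}=-\frac{w(z_n)}{v'(z_n)}=-\frac{M(z_n)}{v'(z_n)^2}<0. \label{eq:monotone}
\end{equation}

Suppose that a component of $U_n$ has a finite right endpoint $\bar\alpha$. By (\ref{eq:monotone}) the first $n$ zeros stay in a bounded interval $(0,R]$ as $\alpha\to\bar\alpha^-$. The zeros of $v(\cdot,\bar\alpha)$ in $[0,R]$ are simple, so a $C^1$-close solution cannot have more zeros in $(0,R]$ than $v(\cdot,\bar\alpha)$ has. Thus $\bar\alpha\in U_n$, which is a contradiction. We conclude that
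\[
 U_n=(\alpha_n,\infty),\qquad 0\leq\alpha_1\leq\alpha_2\leq\cdots .
\]

As $\alpha\to0$ we have $v(r,\alpha)/\alpha\to\sinh r$ in $C^1[0,1]$. So for small $\alpha$ the solution is positive on $(0,1]$, and Lemma~\ref{lem:escape} applies with $r_0=1$. Hence $\alpha_1>0$.

We have $Z(\alpha_n)\leq n-1$, and $Z(\alpha)\geq n$ for $\alpha>\alpha_n$. By the first part of Lemma~\ref{lem:jump} the solution $v(\cdot,\alpha_n)$ is decaying, and by the second part $Z(\alpha_n)=n-1$. In particular the numbers $\alpha_n$ are distinct.

Conversely, let $v(\cdot,\alpha_*)$ be decaying, $\alpha_*>0$. It has finitely many zeros, say $n-1$. Then $\alpha_*\notin U_n$, and by Lemma~\ref{lem:jump} the point $\alpha_*$ lies in the closure of $U_n$. So $\alpha_*=\alpha_n$.

Finally, Lemma~\ref{lem:growth} shows that $w$ is unbounded for $\alpha=\alpha_n$. Transversality follows from (\ref{eq:transv}).

\subsection{Local extrema.}
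Let $\theta<1$ and $v=v(\cdot,\alpha_n)$. On each of the $n$ nodal intervals put
\[
 \Omega=\frac{rv'}{v}=\theta+\frac{rA'}{A},\qquad T=r^2|A|^{p-1},
\]
and denote $r\,d/dr$ by a dot. Then
\[
 \dot\Omega=\Omega-\Omega^2+r^2-T=\Omega-\frac{r^2D}{v^2},\qquad \dot T=BT,\qquad B:=2-\sigma+(p-1)\Omega .
\]
We claim that
\begin{equation}
 \Omega\leq\theta\ \mbox{ and }\ \dot\Omega=0\qquad\Longrightarrow\qquad\ddot\Omega<0. \label{eq:claim}
\end{equation}
At such a point $\Omega>0$, because $D>0$, and $T=r^2+\Omega(1-\Omega)$. Hence
\[
 \ddot\Omega=2r^2-BT=(p-1)(\theta-\Omega)r^2-\Omega(1-\Omega)B .
\]
Inequality (\ref{eq:poh}) reads $\Omega^2-r^2+\frac{2}{p+1}T>\frac{2\sigma}{p+3}\Omega$. After the substitution of $T$ it becomes
\[
 (p-1)r^2<\Omega\left(2-\frac{2(p+1)}{p+3}\,\sigma+(p-1)\Omega\right)\leq\Omega B .
\]
So $\Omega B>0$ and $\ddot\Omega\leq-(1-\theta)\Omega B<0$, which proves (\ref{eq:claim}).

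At the left end of a nodal interval $\Omega$ tends to $1$ or to $+\infty$, and at the right end it tends to $-\infty$. Let $r_1$ be the first point of the interval with $\Omega=\theta$. Then $\dot\Omega(r_1)\leq0$. Equality is impossible, since by (\ref{eq:claim}) it would give $\Omega<\theta$ just before $r_1$. At a first zero of $\dot\Omega$ after $r_1$ we would have $\Omega<\theta$ and $\ddot\Omega\geq0$, again contrary to (\ref{eq:claim}). Therefore $r_1$ is the only critical point of $A$ in this interval, and $r^2A''/A=\dot\Omega<0$ at $r_1$. The zeros of $A$ are simple, so $A$ has exactly $n$ critical points, all nondegenerate.

\subsection{The case $\sigma\geq(p+3)/2$.}\label{sec:nonexistence}
Let $v$ satisfy (\ref{eq:v},\ref{eq:bc}) and put $P=rH-vv'/2$. By (\ref{eq:HD}) and (\ref{eq:vv}),
\[
 P'=\left(\frac{p+3}{2}-\sigma\right)G-v^2\leq-v^2 .
\]
By (P) we have $P(\infty)=0$. Since $(vv')'=v'^2+v^2-(p+1)G$ and $v\in C^1[0,1]$, the function $G$ is integrable on $(0,1)$. Hence $rG\to0$, and so $P\to0$, along some sequence $r_i\to0$. It follows that $\int_0^\infty v^2\,dr\leq0$. This finishes the proof of Theorem~\ref{thm:family}.
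\qed

\subsection{Return to equation (\ref{eq:GL}).}
\textbf{Proof of Theorem~\ref{thm:main}:}
Here $p=3$, $\theta=1/2$ and $\sigma=1<3$. If $A\to0$ as $r\to0$, then $v=\sqrt r\,A$ and $v''=(1-A^2)v$ tend to $0$. So $v\in C^1[0,\infty)$ and $v(0)=0$. Conversely, these two conditions imply that $A$ and $rA'$ are $O(\sqrt r)$. If $A\to0$ as $r\to\infty$, then $A$ and $A'$ decay exponentially by (P).

Thus (\ref{eq:GL-bc}) is equivalent to (\ref{eq:bc}), and the two definitions of $W^u$ and $W^s$ agree. All assertions now follow from Theorem~\ref{thm:family} with $A_n(r)=r^{-1/2}v(r,\alpha_n)$.
\qed

\begin{rem}
The cone condition also gives the Morse index. For $\alpha=\alpha_n$ we have $(w/v)'=-M/v^2<0$. So on each nodal interval $w/v$ decreases from $1/\alpha_n$ or from $+\infty$ to $-\infty$. Hence $w$ has exactly $n$ positive zeros. For equation (\ref{eq:GL}), Sturm oscillation theory then shows that the Dirichlet operator $-\frac{d^2}{dr^2}+1-3A_n^2$ on $L^2(0,\infty)$ has exactly $n$ negative eigenvalues. Its kernel is trivial by Lemma~\ref{lem:growth}.
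\end{rem}

\end{document}
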